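\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{remark}{Remark}
\newtheorem{proposition}{Proposition}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}
\newcommand{\bL}{\mathbf L}
\newcommand{\hG}{\hat G}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title{Connection problem for the tau-functions of $q$-Painlev\'e VI and of Fuchsian $q$-difference systems of arbitrary rank}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent{\bf Abstract.}
We solve the connection problem for the isomonodromic tau-function of a generic Fuchsian $q$-difference system of any rank, with any number of singular points. The constants which relate its asymptotics in different regimes are finite products of elliptic gamma functions and $q$-Barnes functions of the monodromy data. The first nontrivial case is the $q$-Painlev\'e VI equation. We also obtain an exact relation between the five-dimensional self-dual $U(N)$ instanton sums at reciprocal couplings. The proof represents the tau-function as a limit of L\"owner determinants.

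\section{Introduction}

Let $0<|q|<1$. The subject of this paper is the linear $q$-difference system
\begin{equation}\label{system}
\Psi(z)=A(z)\Psi(qz),
\end{equation}
where $A(z)$ is a generic $N\times N$ rational matrix of McMillan degree $m$. Thus $A$ is invertible at $0$ and $\infty$, it has simple poles $x_1,\dots,x_m$ with residues of rank one, and $\det A$ has zeros $x_1',\dots,x_m'$. An isomonodromic deformation multiplies a pair $(x_i,x_i')$ by $q$ and preserves Birkhoff's connection matrix \cite{Bir}. For $N=m=2$ these deformations are governed by the $q$-Painlev\'e VI equation \cite{JS}, and for $N=2$ by the $q$-Garnier system \cite{Sak}.

Once a tau-function is normalized in one asymptotic regime, the constant factors in all its other asymptotics are fixed, and the connection problem is to find them. For the differential Painlev\'e equations this question goes back to C.~Tracy \cite{T}. Formulae for generic solutions were conjectured in \cite{ILTy,ILT}. A.~Its and A.~Prokhorov \cite{IP} proved the one for the sine-Gordon reduction of Painlev\'e III, and other equations were then treated in \cite{ILP,LR,ILTZ}. In the $q$-difference setting, the only solution known to us is due to P.~Gavrylenko \cite{Gav}, and it concerns $q$-Painlev\'e III$_3$, the $q$-analog of the equation of \cite{IP}. For $q$-Painlev\'e VI, the connection formulae for the transcendent itself are known \cite{Man,Rof}, and its tau-function has been constructed as a series \cite{JNS} and as a Fredholm determinant \cite{DR}. Higher rank monodromy problems are studied in \cite{LTX}. Here we evaluate the tau-function constants for all $N$ and $m$.

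The answer is written in terms of the functions
\begin{gather*}
(z)_n=\prod_{j=0}^{n-1}(1-zq^j),\qquad \theta(z)=(z)_\infty(q/z)_\infty,\qquad
\Phi(z,\mu)=\frac{(q)_\infty^2\,\theta(z\mu)}{\theta(z)\theta(\mu)},\\
G(z)=\prod_{k\ge1}(1-zq^k)^k,\qquad \hG(z)=\frac{G(z)}{G(1/z)} .
\end{gather*}
Here $G$ is a $q$-analog of the Barnes function, and $1/\hG(z)=\Gamma(qz;q,q)$ is the elliptic gamma function with equal periods. The letters $u,v,w,r,s$ denote $N$-tuples of nonzero numbers, and a function of tuples means the product over their entries:
\begin{gather*}
[u]=\prod_a u_a,\qquad (u/\zeta)_n=\prod_a(u_a/\zeta)_n,\\
\theta_u(\zeta)=\prod_a\theta(u_a/\zeta),\qquad G(u/v)=\prod_{a,b}G(u_a/v_b).
\end{gather*}
A set $zq^{\mathbb Z}$ is called a {\it spiral}.

We parametrize the monodromy by a {\it chain} $\bL$. It consists of tuples of exponents $v^0,\dots,v^m$, points $x_1,\dots,x_m$, and invertible diagonal matrices $D_0,\dots,D_m$. Its connection matrix is
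\begin{equation}\label{chain}
C=D_0L_1D_1\cdots L_mD_m,\qquad L_i=L(z;v^{i-1},v^i,x_i),
\end{equation}
where
$$
L(z;u,v,x)=\bigl(\Phi(z/x,u_a/v_b)\bigr)_{a,b=1}^N ,
$$
and we put $x_i'=x_i[v^i]/[v^{i-1}]$. The chain is {\it admissible} if the $2m$ points $x_i,x_i'$ lie on distinct spirals and, for each $i$, so do the $2N$ entries of $v^{i-1}$ and $v^i$. A generic connection matrix has the form (\ref{chain}); see Remark \ref{generic}. The isomonodromic deformations are the substitutions
\begin{equation}\label{flow}
x_i\mapsto qx_i,\qquad D_{i-1}\mapsto D_{i-1}\diag(v^{i-1})^{-1},\qquad D_i\mapsto D_i\diag(v^i),
\end{equation}
which leave $C(z)$ unchanged. In the spirit of \cite{CGL,Gav,DR}, the tau-function is defined by
\begin{equation}\label{taudef}
\tau(\bL)=\det\bigl(T(C)\,\mathsf T(\bL)^{-1}\bigr),\qquad \mathsf T(\bL)=D_0T(L_1)D_1\cdots T(L_m)D_m,
\end{equation}
where $T(\cdot)$ is the Toeplitz operator of the Riemann--Hilbert problem for (\ref{system}). We show in Section 2 that $\tau$ is holomorphic, that its zeros are the points where this problem has no solution, and that
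\begin{equation}\label{atzero}
\tau(\bL)=1+O\Bigl(\sum_{i=1}^{m-1}\kappa(D_i)\Bigl|\frac{x_{i+1}}{x_i}\Bigr|\Bigr),\qquad \kappa(\diag d)=\max_{a,b}\Bigl|\frac{d_a}{d_b}\Bigr|.
\end{equation}
Suppose that
\begin{equation}\label{strip}
|q|<|v^i_a/v^i_b|\quad\text{for all $a,b$ and $0<i<m$}.
\end{equation}
Then (\ref{atzero}) shows that $\tau\to1$ when the deformations (\ref{flow}) send all the ratios $x_{i+1}/x_i$ to zero. We have to find the behavior of the same function when the poles are separated in any other order.

To this end we exchange two neighboring poles. Fix $i$, write
$$
(u,v,w)=(v^{i-1},v^i,v^{i+1}),\qquad (x,y)=(x_i,x_{i+1}),\qquad D_i=\diag(d),
$$
and define a tuple $r$ by
\begin{equation}\label{f}
f(\zeta):=\sum_b d_b\,\Phi(x/y,v_b/\zeta)=c\,\frac{\theta_r(\zeta)}{\theta_v(\zeta)},\qquad [r]=[v]\,x/y .
\end{equation}
Linear interpolation at the points $r_a$ (see Section 3) gives tuples $s,v'$ and numbers $\alpha,\beta$ with
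\begin{equation}\label{three}
\theta_u\theta_w=\alpha\,\theta_r\theta_s+\beta\,\theta_v\theta_{v'},\qquad [r][s]=[v][v']=[u][w].
\end{equation}
Define $d'$ by
\begin{equation}\label{fprime}
f'(\zeta):=-\frac{\alpha\,\theta_s(\zeta)}{c\beta\,\theta_{v'}(\zeta)}=\sum_b d'_b\,\Phi(y/x,v'_b/\zeta).
\end{equation}
The {\it exchanged chain} $\bL'$ is obtained by interchanging $x_i$ and $x_{i+1}$ and replacing $v^i$, $D_{i-1}$, $D_i$, $D_{i+1}$ by
$$
v',\qquad -D_{i-1}\diag(f(u_a)),\qquad \diag(d'),\qquad \diag(f(w_a))D_{i+1}.
$$
It has the same connection matrix as $\bL$. We can now state the main result.

\begin{theorem}\label{main}
Let $\bL$ be admissible, and let the entries of $u,w,v,r,v'$ lie on $5N$ distinct spirals, as they generically do. Then $\tau(\bL)=\Upsilon\,\tau(\bL')$, where
\begin{equation}\label{answer}
\Upsilon=\frac{G(v/v)\,G(v'/u)\,G(v'/w)}{G(v'/v')\,G(u/v)\,G(w/v)}\cdot
\frac{\hG(r/v)\,\hG(r/v')}{\hG(r/u)\,\hG(r/w)} .
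\end{equation}
The exchange commutes with the deformations (\ref{flow}). The deformation of $x$ multiplies $\Upsilon$ by $\beta$, that of $y$ multiplies it by $\beta^{-1}$, and the others do not change it.
\end{theorem}

The entries of $v'$ can be moved along their spirals, with $[v']$ fixed. Unless some $|v_a'/v_b'|$, $a\ne b$, is an integer power of $|q|$, we can therefore make $v'$ satisfy (\ref{strip}). Let $m=2$, let $v$ and $v'$ satisfy (\ref{strip}), and let $\tau_n$ be the value of $\tau$ after $n$ steps $y\mapsto qy$. Then Theorem \ref{main} and (\ref{atzero}) give
\begin{equation}\label{m2}
\tau_n=1+o(1),\quad n\to+\infty;\qquad\quad \tau_n=\Upsilon\beta^{-n}(1+o(1)),\quad n\to-\infty .
\end{equation}
For $N=2$ this solves the connection problem for the $q$-Painlev\'e VI tau-function. As in the Painlev\'e VI formula of \cite{ILTy,ILP}, the answer involves auxiliary roots, here $r_1$ and $r_2$.

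For general $m$, any ordering of the poles is reached by a sequence of exchanges $e$. Suppose that $e$ moves $x_{k(e)}$ to the left of $x_{j(e)}$, and denote the final chain by $\tilde\bL$. If the subscript $n\in\mathbb Z^m$ indicates $n_j$ deformations of each $x_j$, then
\begin{equation}\label{allm}
\tau(\bL_n)=\tau(\tilde\bL_n)\prod_e\Upsilon_e\,\beta_e^{\,n_{j(e)}-n_{k(e)}} .
\end{equation}
With the exponents of $\tilde\bL$ chosen as in (\ref{strip}), the first factor tends to $1$ in the new regime. This determines the asymptotics of $\tau$, constants included, in all $m!$ regimes.

For $m=2$ the tau-function is a Fourier series of five-dimensional instanton sums, also known as $q$-deformed conformal blocks. In Section 6 we deduce an exact relation between these sums at the couplings $t$ and $1/t$. It is the self-dual counterpart of the duality wall formula proposed by D.~Gaiotto and H.-C.~Kim \cite{GK}. We do not treat their conjecture for general $\Omega$-background.

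The method of \cite{IP,ILP} differentiates the tau-function with respect to the monodromy data. We proceed differently. The operators $T(L_i)$ are Cauchy matrices, which leads, as in \cite{GL,Gav}, to a series with factorized terms. This series is a limit of determinants of divided differences of the function (\ref{f}), that is, of L\"owner determinants \cite{Loe}. Such determinants change in a trivial way under $f\mapsto1/f$, and this is the source of (\ref{answer}). Interpolation determinants were used by Y.~Yamada \cite{Yam} to construct special solutions of Painlev\'e equations; the limit taken here gives the generic ones.

\section{The Riemann--Hilbert Problem and the Tau-Function}

We shall use the standard identities
\begin{gather}
\Phi(z,\mu)=\Phi(\mu,z)=-\Phi(1/z,1/\mu),\qquad \Phi(qz,\mu)=\mu^{-1}\Phi(z,\mu),\label{Phi}\\
\Phi(z,\mu)=\sum_{k\in\mathbb Z}\frac{z^k}{1-\mu q^k},\quad |q|<|z|<1,\label{kron}\\
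\theta(q/z)=\theta(z),\qquad \hG(qz)=\hG(z)/\theta(1/z).\label{Gshift}
\end{gather}
Also, $\Phi(z,\mu)\sim1/(1-z)$ as $z\to1$. From (\ref{Phi}),
$$
L(qz;u,v,x)=\diag(u)^{-1}L(z;u,v,x)\diag(v),
$$
which shows that (\ref{flow}) preserves $C$.

For an admissible chain put
$$
S_{\rm in}=\{0\}\cup\{x_iq^k,x_i'q^k:k\ge1\},\qquad S_{\rm out}=\{\infty\}\cup\{x_iq^k,x_i'q^k:k\le0\},
$$
and let $\Omega$ be the complement of these two sets. Let $\gamma$ be a smooth Jordan curve with $S_{\rm in}$ inside and $S_{\rm out}$ outside. The Riemann--Hilbert problem consists in finding matrices $Y_\pm$ with the following properties.
\begin{itemize}
\item $Y_+$ is holomorphic and invertible off $S_{\rm out}$, and $Y_-$ is holomorphic and invertible off $S_{\rm in}$.
\item $C=Y_-Y_+$ and $Y_-(\infty)=I$.
\end{itemize}
Let $P_+$ be the Cauchy projection of $L^2(\gamma,\mathbb C^N)$ onto the functions holomorphic inside $\gamma$. Put $P_-=I-P_+$, and let $T(M)=P_+MP_+$ act on the range of $P_+$. We use the following classical facts \cite{CG}. For $M$ holomorphic and invertible near $\gamma$, the operator $T(M)$ is invertible if and only if $M=M_-M_+$, with $M_+$ and $M_-$ holomorphic and invertible inside and outside $\gamma$ respectively. For such factors and any $M'$ one has $T(M_-M'M_+)=T(M_-)T(M')T(M_+)$.

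\begin{lemma}\label{l1}
For an admissible chain with $m=1$, the Riemann--Hilbert problem has a solution $L=g_-g_+$. The factors are functions of $z/x$ which depend holomorphically on the exponents.
\end{lemma}
\begin{proof}
Choose a rank one matrix $E$, locally holomorphic in $u,v$, such that $\diag(u)-E$ has the eigenvalues $v_a$. Put $A(z)=\diag(u)+xE/(z-x)$, so that $\det A=[u](z-x')/(z-x)$. Since the exponents lie on distinct spirals, the equations
$$
g_+(z)=A(z)g_+(qz)\diag(v)^{-1},\qquad g_-(z)^{-1}=A(z)g_-(qz)^{-1}\diag(u)^{-1}
$$
have holomorphic invertible solutions near $0$ and $\infty$ respectively, with $g_-(\infty)=I$ \cite{Bir}. The equations themselves continue these solutions to the complements of $S_{\rm out}$ and $S_{\rm in}$.

The product $M=g_-g_+$ satisfies $M(qz)=\diag(u)^{-1}M(z)\diag(v)$. It is holomorphic at $x'$ and has a simple pole at $x$, with a residue of rank one. Hence $M_{ab}=\mu_a\nu_b\Phi(z/x,u_a/v_b)$ for some $\mu_a,\nu_b$, and these numbers are nonzero because $\det M\not\equiv0$. It remains to absorb them into $g_\pm$.
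\end{proof}

In particular each $T(L_i)$ is invertible, with inverse $g_+^{-1}P_+g_-^{-1}$.

\begin{proposition}\label{p1}
The determinant (\ref{taudef}) exists, does not depend on $\gamma$, and is holomorphic on the set of admissible chains. It is nonzero if and only if the Riemann--Hilbert problem is solvable. It satisfies (\ref{atzero}), with a constant which depends only on $q$ and the exponents.
\end{proposition}
\begin{proof}
The operator $T(C)\mathsf T(\bL)^{-1}$ is a product of projections $P_+$ and of multiplications by matrices holomorphic in $\Omega$, and the product of these matrices is $I$. Moving all the projections to the left, we obtain $P_+$ plus a finite sum of terms, each containing a commutator $[P_+,M]$. The kernel of this commutator is a divided difference of $M$, so it is holomorphic in $\Omega\times\Omega$.

On functions holomorphic in $\Omega$, the operators $P_\pm$ separate the singularities on $S_{\rm out}$ from those on $S_{\rm in}$. By Liouville's theorem this separation does not depend on $\gamma$. Hence the remainder has a kernel which is holomorphic in $\Omega\times\Omega$ and independent of $\gamma$. It is of trace class, and the terms of its Fredholm series depend only on the homology class of $\gamma$ in $\Omega$, which is the same for all our curves. Since $\gamma$ can be kept fixed when the chain varies slightly, $\tau$ is holomorphic. It is nonzero exactly when $T(C)$ is invertible.

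To prove (\ref{atzero}), denote the sum in it by $\delta$. We may take $D_0=D_m=I$. We use induction on $m$, and we show at the same time that for small $\delta$ the problem is solvable with $Y_-=I+O(x_1/z)$ for large $|z/x_1|$. The case $m=1$ is Lemma \ref{l1}. Let $\bL^*$ be the chain without its first factor, let $Y^*_\pm$ be the corresponding solution, and put
$$
L_1=g_-g_+,\qquad M_-=D_1Y^*_-D_1^{-1},\qquad J=g_+M_- .
$$
Then $C=g_-JD_1Y^*_+$, and therefore
$$
\tau(\bL)=\tau(\bL^*)\,\det\bigl(T(J)T(M_-)^{-1}T(g_+)^{-1}\bigr).
$$
Only $g_+$ and $M_-$ occur in the last determinant. By the argument above, we may compute it on the circle $|z|=\varepsilon|x_1|$ with a small fixed $\varepsilon$, which separates their singularities. On this circle $M_-=I+O(\delta)$. Hence
$$
T(J)-T(g_+)T(M_-)=P_+g_+P_-(M_--I)P_+
$$
has trace norm $O(\delta)$, and the determinant is $1+O(\delta)$. Moreover, $J$ is uniformly close to $g_+$. So $J=J_-J_+$ with $J_-=I+O(x_1/z)$, and $Y_-=g_-J_-$ has the required behavior.
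\end{proof}

A solution of the Riemann--Hilbert problem produces the system (\ref{system}). Indeed, the quasi-periodicity of $C$ gives
$$
A(z):=Y_+(z)\diag(v^m)Y_+(qz)^{-1}=Y_-(z)^{-1}\diag(v^0)Y_-(qz).
$$
The two expressions together show that $A$ is holomorphic and invertible away from the points $x_i,x_i'$, where it has the same local behavior as $C$. The matrices $Y_+$ and $Y_-^{-1}$ are the regular parts of the canonical solutions at $0$ and $\infty$.

\begin{remark}\label{generic}
Fix generic $v^0$, $v^m$ and $x_i$. A connection matrix is determined by its $m$ residues of rank one, so these matrices form an irreducible variety of dimension $m(2N-1)$. The chains depend on the same number of parameters, up to scalars moved between the $D_i$. Suppose that two chains with the same $x_i,x_i'$ have the same $C$. The quotient of their first factors is then holomorphic on $\mathbb C^*$ and quasi-periodic, hence a monomial matrix, and we can continue with the next factors. So the map $\bL\mapsto C$ has discrete fibers. It is algebraic when the exponents are viewed on $\mathbb C^*/q^{\mathbb Z}$, and its image is therefore dense. For $N=m=2$, formula (\ref{chain}) is the Mano decomposition \cite{Man,ORS}.
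\end{remark}

\section{Exchange of Two Factors}

Let $\mathcal V(\mu)$ be the $N$-dimensional space of holomorphic functions on $\mathbb C^*$ such that $\vartheta(q\zeta)=\mu(-q\zeta)^{-N}\vartheta(\zeta)$. Its nonzero elements are the multiples of the functions $\theta_r$ with $[r]=\mu$. Consequently, the values of an element of $\mathcal V(\mu)$ at $N$ points $r_a$ on distinct spirals can be prescribed, in a unique way, if $\mu/[r]\notin q^{\mathbb Z}$.

Write $x'=x'_i$ and $y'=x'_{i+1}$. Since $\theta_vf\in\mathcal V([v]x/y)$, the tuple $r$ in (\ref{f}) exists. We have
\begin{equation}\label{tt}
t:=\frac{[v]}{[r]}=\frac yx,\qquad t':=\frac{[u][w]}{[v][r]}=\frac{y'}{x'},
\end{equation}
and $t,t'\notin q^{\mathbb Z}$ by admissibility. Hence there is a unique element $\beta\theta_{v'}$ of $\mathcal V([u][w]/[v])$ which equals $\theta_u\theta_w/\theta_v$ at the points $r_a$. The difference $\theta_u\theta_w-\beta\theta_v\theta_{v'}$ is divisible by $\theta_r$, which gives (\ref{three}).

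The condition on the $5N$ spirals in Theorem \ref{main} fails only on a proper analytic subset. To see that it can hold, take generic $u,w,r,s$ with $[r][s]=[u][w]$ and a small $\alpha$, and choose $v$ near $u$ and $v'$ near $w$. Under this condition $\alpha\beta\neq0$, and (\ref{three}) shows that no entry of $s$ lies on a spiral of $v'$. Thus all $d_b'$ are nonzero and $\bL'$ is admissible.

\begin{lemma}\label{l2}
The chains $\bL$ and $\bL'$ have the same connection matrix and the same pairs $(x_j,x_j')$. The statements of Theorem \ref{main} about the deformations hold.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{fay}
\bigl(L(z;u,v,x)\diag(d)L(z;v,w,y)\bigr)_{ab}=f(w_b)\,\Phi\Bigl(\frac zx,\frac{u_a}{w_b}\Bigr)-f(u_a)\,\Phi\Bigl(\frac zy,\frac{u_a}{w_b}\Bigr).
\end{equation}
Indeed, both sides have the same residues by (\ref{Phi}), and both are multiplied by $w_b/u_a\notin q^{\mathbb Z}$ under $z\mapsto qz$. By (\ref{three}), $ff'=1$ at all the points $u_a,w_b$. Therefore the right-hand side of (\ref{fay}) equals $-f(u_a)f(w_b)$ times the same expression with $f,x,y$ replaced by $f',y,x$. This proves the equality of the connection matrices. The equality of the pairs follows from $[v][v']=[u][w]$.

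The deformation of $y$ replaces $f$ by $f/\zeta$. This amounts to $r_1\mapsto r_1/q$ and $s_1\mapsto qs_1$. It does not change $v'$ or $\beta$, and it replaces $f'$ by $\zeta f'$. The resulting change of $\bL'$ is exactly the deformation (\ref{flow}) of its pole $y$. By (\ref{Gshift}), the number (\ref{answer}) is multiplied by the value of $\theta_v\theta_{v'}/(\theta_u\theta_w)$ at $r_1/q$, which is $\beta^{-1}$. The deformation of $x$ replaces $f$ by $\zeta f$ and is treated in the same way. The other deformations do not affect $f$.
\end{proof}

\section{Series Representation}

For $1\le n\le\infty$ put
$$
\la v\ra_n=\{v_aq^l:0\le l<n\},\qquad \la v\ra_-=\{v_aq^{-p}:p\ge1\}.
$$
Assume that the entries of $v$ lie on distinct spirals, which contain no entries of $u,w,r$. Introduce the functions
\begin{gather*}
\varphi(\zeta)=\frac{(q\zeta/r)_\infty}{(q\zeta/v)_\infty},\qquad f_n(\zeta)=\varphi(\zeta)\frac{(r/\zeta)_n}{(v/\zeta)_n},\\
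R_n(\zeta)=\frac{(u/\zeta)_n}{(v/\zeta)_n},\qquad \tilde R_n(\zeta)=\frac{(w/\zeta)_n}{(v/\zeta)_n},\qquad F_n=\frac{f_n}{R_n\tilde R_n}.
\end{gather*}
Then $f_\infty=\theta_r/\theta_v$, and $F_n$ has simple zeros on $\la v\ra_n$ and simple poles on $\la v\ra_-$. Define
\begin{equation}\label{series}
S_n(u,w;v|r)=\sum_{I,J}\Bigl(\det_{h\in I,\,\eta\in J}\frac1{\eta-h}\Bigr)^2\prod_{h\in I}\frac1{F_n'(h)}\prod_{\eta\in J}\Res_\eta F_n,
\end{equation}
where $I\subset\la v\ra_n$ and $J\subset\la v\ra_-$ are finite sets of equal size. We write $S=S_\infty$. The sum does not change if $F_n$ is multiplied by a constant.

Let $t,t'$ be defined through $u,w,v,r$ as in (\ref{tt}). For $h=v_aq^l\in\la v\ra_n$ and $\eta=v_bq^{-p}\in\la v\ra_-$ we have, with $K$ independent of $n,l,p$,
\begin{equation}\label{est}
\Bigl|\frac1{F_n'(h)}\Bigr|\le K|qt'|^l,\qquad \Bigl|\frac{\Res_\eta F_n}{\eta^2}\Bigr|\le K|qt|^p,\qquad \Bigl|\frac\eta{\eta-h}\Bigr|\le K.
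\end{equation}
These estimates are derived in the Appendix. By Hadamard's inequality, a term of (\ref{series}) with $|I|=k$ is at most $K^{4k}k^k\prod_I|qt'|^l\prod_J|qt|^p$. For $|qt|,|qt'|<1$ the sum of these bounds over $I,J$ is at most $\sum_k{\rm const}^kk^k/k!^2<\infty$. Thus the series converges absolutely, and by dominated convergence
\begin{equation}\label{limit}
\lim_{n\to\infty}S_n=S,\qquad |qt|<1,\quad |qt'|<1 .
\end{equation}

We also need an interpolation formula. Let $n<\infty$, $\xi\in\la u\ra_n$ and $\eta\in\la v\ra_-$. The residues of $R_n(\zeta)/((\zeta-\xi)(\zeta-\eta))$ add up to zero, and $R_n(\xi)=0$. Hence
\begin{equation}\label{interp}
\frac1{\xi-\eta}=\sum_{h\in\la v\ra_n}\frac{\lambda_{h\eta}}{\xi-h},\qquad \lambda_{h\eta}=\frac{\Res_hR_n}{R_n(\eta)(\eta-h)} .
\end{equation}
The same holds on $\la w\ra_n$ with coefficients $\tilde\lambda_{h\eta}$ built from $\tilde R_n$. As shown in the Appendix,
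\begin{equation}\label{est2}
|\lambda_{h\eta}|\le K\bigl|q[u]/[v]\bigr|^l|q|^p,\qquad |\tilde\lambda_{h\eta}|\le K\bigl|q[w]/[v]\bigr|^l|q|^p .
\end{equation}
Let $\rho$ and $\rho_-$ be the diagonal matrices of the residues of $f_n$ on $\la v\ra_n$ and on $\la v\ra_-$. Expanding in principal minors and applying the Cauchy--Binet formula, we get
\begin{equation}\label{minors}
\det\bigl(I+\rho^{-1}\lambda\,\rho_-\tilde\lambda^{T}\bigr)=S_n(u,w;v|r).
\end{equation}

\begin{proposition}\label{p2}
Let $m=2$, and let $x,x',y,y'$ lie in the annulus $1<|z|<|q|^{-1}$. Then $\tau(\bL)=S(u,w;v|r)$.
\end{proposition}
\begin{proof}
Take the unit circle for $\gamma$, and put $D=\diag(d)$. Label the basis vector $e_az^l$ by the point $u_aq^l$, $v_aq^l$ or $w_aq^l$, according to its position in the product $L_1DL_2$, and write $\ell(\cdot)=l$. By (\ref{kron}), the multiplication operators $L_1$ and $L_2$ have the entries
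$$
L_1(\xi,\eta)=x^{\ell(\eta)-\ell(\xi)}\frac{\eta}{\eta-\xi},\qquad L_2(\eta,\omega)=y^{\ell(\omega)-\ell(\eta)}\frac{\omega}{\omega-\eta}.
$$
Since $T(L_1DL_2)=T(L_1)DT(L_2)+P_+L_1P_-DL_2P_+$, we have
$$
\tau=\det(I+D^{-1}B_1DB_2),\qquad B_1=T(L_1)^{-1}P_+L_1P_-,\quad B_2=P_-L_2P_+T(L_2)^{-1}.
$$
In our annulus $|q[u]/[v]|<1$ and $|q[w]/[v]|<1$, so (\ref{est2}) allows us to let $n\to\infty$ in (\ref{interp}). This gives
$$
B_1(h,\eta)=x^{\ell(\eta)-\ell(h)}\frac\eta h\,\lambda_{h\eta},\qquad B_2(\eta,h)=y^{\ell(h)-\ell(\eta)}\tilde\lambda_{h\eta}.
$$
By (\ref{est2}) these entries are $O(|x'|^{-l}|x|^{-p})$ and $O(|qy'|^l|qy|^p)$, so they are absolutely summable. The residue of $f=cf_\infty$ at $\eta\in v_bq^{\mathbb Z}$ is $d_b\,\eta\,(x/y)^{\ell(\eta)}$. Therefore the expansion of $\det(I+D^{-1}B_1DB_2)$ in minors coincides, term by term, with that of (\ref{minors}) at $n=\infty$.
\end{proof}

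\section{Proof of Theorem \ref{main}}

The proof rests on two symmetries of the series $S$. The first one interchanges the zeros and the poles of $f$. Put
$$
\mathcal N(v)=\frac{G(u/v)\,G(w/v)}{G(v/v)} .
$$

\begin{lemma}\label{l3}
Let the entries of $u,w,v,r$ lie on $4N$ distinct spirals, and let $|q|<|t|<|q|^{-1}$ and $|qt'|<1$. Then
\begin{equation}\label{swap}
\mathcal N(v)\,S(u,w;v|r)=\hG(r/v)\,\mathcal N(r)\,S(u,w;r|v).
\end{equation}
\end{lemma}
\begin{proof}
Fix $n<\infty$, put $M=nN$, and consider the $M\times M$ L\"owner determinant
$$
\mathcal D(f_n)=\det\Bigl(\frac{f_n(\xi)-f_n(\omega)}{\omega-\xi}\Bigr)_{\xi\in\la u\ra_n,\ \omega\in\la w\ra_n}.
$$
The function $f_n$ is meromorphic in $\mathbb C$. It is $O(|t|^k)$ on the circles $|\zeta|=\varrho|q|^{-k}$, where $\varrho$ is chosen so that they avoid the spirals. Since $|qt|<1$, the residue theorem gives
$$
\frac{f_n(\xi)-f_n(\omega)}{\omega-\xi}=\sum_{\eta\in\la v\ra_n\cup\la v\ra_-}\frac{\Res_\eta f_n}{(\xi-\eta)(\omega-\eta)} .
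$$
We substitute (\ref{interp}) into the terms with $\eta\in\la v\ra_-$ and use (\ref{minors}). The result is
$$
\mathcal D(f_n)=\det\Bigl(\frac1{\xi-h}\Bigr)\det\Bigl(\frac1{\omega-h}\Bigr)\prod_{h\in\la v\ra_n}\Res_hf_n\cdot S_n(u,w;v|r).
$$

Put $\Pi_v(\zeta)=\prod_{h\in\la v\ra_n}(\zeta-h)$, so that $f_n=\varphi\,\Pi_r/\Pi_v$. The two Cauchy determinants contribute the square of the Vandermonde determinant of $\la v\ra_n$. Up to a sign, it cancels the product $\prod_h\Pi_v'(h)$ coming from the residues. Hence
\begin{equation}\label{D}
\mathcal D(f_n)=\Delta\,\frac{\prod_{h\in\la v\ra_n}\varphi(h)\Pi_r(h)}{\prod_{\xi\in\la u\ra_n\cup\la w\ra_n}\Pi_v(\xi)}\,S_n(u,w;v|r),
\end{equation}
where $\Delta\ne0$ depends only on $u$, $w$ and $n$.

Since $|q/t|<1$, the same formula holds for $1/f_n$, with $v$ and $r$ interchanged and with $1/\varphi$ in place of $\varphi$. On the other hand, directly from the definition,
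$$
\mathcal D(1/f_n)=(-1)^M\,\mathcal D(f_n)\prod_{\xi\in\la u\ra_n\cup\la w\ra_n}f_n(\xi)^{-1}.
$$
We insert (\ref{D}) on both sides and note that $\prod_{\la r\ra_n}\Pi_v=(-1)^M\prod_{\la v\ra_n}\Pi_r$. All the polynomial factors cancel, and we are left with
$$
S_n(u,w;v|r)=S_n(u,w;r|v)\prod_{a=1}^N\prod_{l=0}^{n-1}\frac{\varphi(u_aq^l)\,\varphi(w_aq^l)}{\varphi(v_aq^l)\,\varphi(r_aq^l)} .
$$
The interchange of $v$ and $r$ inverts $t$ and preserves $t'$, so (\ref{limit}) applies to both series. Finally,
$$
\prod_a\prod_{l\ge0}\varphi(u_aq^l)=\frac{G(u/r)}{G(u/v)},
$$
and likewise with $w$, $v$ or $r$ in place of $u$. Letting $n\to\infty$ we obtain (\ref{swap}).
\end{proof}

The second symmetry interchanges the sets $I$ and $J$. For a tuple $v$ put $\check v=(q/v_1,\dots,q/v_N)$.

\begin{lemma}\label{l4}
Let $[r][s]=[u][w]$, and suppose that $\theta_r\theta_s/(\theta_u\theta_w)$ takes the same nonzero value at all the points $v_a$. Then, term by term,
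$$
S(u,w;v|r)=S(\check u,\check w;\check v|\check s).
$$
\end{lemma}
\begin{proof}
Let $F$ and $\check F$ be the functions $F_\infty$ of the two series. Their definitions give
$$
F(\zeta)\,\check F(1/\zeta)=\frac{\theta_r(\zeta)\theta_s(\zeta)}{\theta_u(\zeta)\theta_w(\zeta)} .
$$
This function is invariant under $\zeta\mapsto q\zeta$, so it has a constant value $k\ne0$ on all the spirals $v_aq^{\mathbb Z}$. The map $\zeta\mapsto1/\zeta$ takes $\la v\ra_\infty$ to $\la\check v\ra_-$ and $\la v\ra_-$ to $\la\check v\ra_\infty$. Therefore
$$
\Res_{1/h}\check F=-\frac{k}{h^2F'(h)},\qquad \frac1{\check F'(1/\eta)}=-\frac{\Res_\eta F}{k\,\eta^2}.
$$
The squared Cauchy determinant is multiplied by $\prod_Ih^2\prod_J\eta^2$ under this map. Since $|I|=|J|$, all the extra factors cancel.
\end{proof}

Assume first that $m=2$ and that the four points $x,x',y,y'$ lie in the annulus $1<|z|<|q|^{-1}$. Then both $|t|$ and $|t'|$ lie between $|q|$ and $|q|^{-1}$. By Proposition \ref{p2}, (\ref{f}) and (\ref{fprime}),
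$$
\tau(\bL)=S(u,w;v|r),\qquad \tau(\bL')=S(u,w;v'|s).
$$
We evaluate (\ref{three}) at the points $r_a$ and at the points $v'_a$, and we apply Lemma \ref{l4} in each case. This gives
$$
S(u,w;r|v)=S(\check u,\check w;\check r|\check v'),\qquad S(u,w;v'|s)=S(\check u,\check w;\check v'|\check r).
$$
For the series $S(\check u,\check w;\check r|\check v')$ the parameters (\ref{tt}) are $t'$ and $1/t$. So Lemma \ref{l3} applies to it, and yields
$$
S(u,w;r|v)=\frac{G(r/r)\,G(v'/u)\,G(v'/w)}{G(v'/v')\,G(r/u)\,G(r/w)}\;\hG(r/v')\,S(u,w;v'|s).
$$
Substituting this into (\ref{swap}), we find $\tau(\bL)=\Upsilon\tau(\bL')$ with $\Upsilon$ given by (\ref{answer}).

Next let $m$ be arbitrary, with all $x_j,x_j'$ in the same annulus. By Lemma \ref{l2} and (\ref{taudef}),
$$
\tau(\bL)=\Upsilon_0\,\tau(\bL'),\qquad \Upsilon_0=\det\bigl(\mathsf T(\bL')\mathsf T(\bL)^{-1}\bigr).
$$
The products $\mathsf T(\bL')$ and $\mathsf T(\bL)$ differ only in the two exchanged factors. Since the determinant is invariant under conjugation, $\Upsilon_0$ is the same as for the chain formed by these two factors alone. The set of admissible chains is connected, so by Proposition \ref{p1} the tau-function of this short chain is nonzero on a dense set. The case $m=2$ then shows that $\Upsilon_0=\Upsilon$.

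It remains to remove the restriction on the points. The chains which satisfy the hypotheses of the theorem form the complement of a proper analytic subset in a connected manifold. We can therefore join any of them, within this set, to a chain with all $x_j,x_j'$ in the annulus. Along the path we continue $r$ and $v'$ analytically. Both sides of $\tau(\bL)=\Upsilon\tau(\bL')$ stay holomorphic by Proposition \ref{p1}. At the end of the path the identity has been proved for every choice of $r$ and $v'$ on their spirals with the prescribed products. Hence it holds along the whole path. Together with Lemma \ref{l2}, this proves Theorem \ref{main}. \qed

\begin{remark}
For $N=1$ the result can be checked independently. The strong Szeg\H o theorem gives, for $m=2$,
$$
\tau=\frac{G(y/x')\,G(y'/x)}{G(y/x)\,G(y'/x')} .
$$
Here $r=vx/y$ and $v'=uw/v$, the first fraction in (\ref{answer}) equals $1$, and the second one is the ratio of this expression to the one with $x,x'$ and $y,y'$ interchanged.
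\end{remark}

\section{Duality of the Instanton Sums}

Let $Z(v;t)$ be the sum of those terms of $S(u,w;v|r)$ in which $I$ and $J$ have equally many points on each spiral. These terms depend on $r$ only through $t$, and they form a power series,
$$
Z(v;t)=1+\frac{qt}{(1-q)^2}\sum_a\frac{\prod_b(1-u_b/v_a)(1-w_b/v_a)}{\prod_{b\ne a}(1-v_b/v_a)^2}+O(t^2).
$$
The pairs $(I,J)$ in question are the Frobenius coordinates of $N$-tuples of partitions. In these terms $Z$ is Nekrasov's five-dimensional $U(N)$ instanton sum with masses $u,w$ and coupling $t[w]/[v]$, in the self-dual $\Omega$-background \cite{NO}. For $N=2$ it is the sum used in \cite{JNS}. The proof below does not rely on this identification. Put $\mathcal Z(v;t)=\mathcal N(v)Z(v;t)$.

\begin{theorem}\label{dual}
Let the entries of $u,w,v$ lie on distinct spirals, and let $|q|<|t|<|q|^{-1}$, $t\ne1$, $|qt[u][w]|<|[v]|^2$. For $d\in(\mathbb C^*)^N$, let $\mathcal R(d)$ be the set of unordered tuples $r$ such that $[r]=[v]/t$ and $\theta_r/\theta_v$ is proportional to $\sum_bd_b\Phi(1/t,v_b/\zeta)$. Then
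\begin{equation}\label{wall}
\mathcal Z(v;t)=\oint_{|d_1|=\dots=|d_N|=1}\Bigl(\sum_{r\in\mathcal R(d)}\hG(r/v)\,\mathcal Z(r;1/t)\Bigr)\prod_{b=1}^N\frac{{\rm d}d_b}{2\pi i\,d_b}.
\end{equation}
The sum converges absolutely for almost all $d$ on the torus, and it is bounded there.
\end{theorem}
\begin{proof}
For almost all $d$, the tuples $r\in\mathcal R(d)$ satisfy the hypotheses of Lemma \ref{l3}. If $r$ is one of them, the others are $rq^k=(r_aq^{k_a})$ with $k\in\mathbb Z^N$ and $\sum k_a=0$. The left-hand side of (\ref{swap}) is the same for all of these tuples. Hence
\begin{equation}\label{period}
\mathcal N(r)S(u,w;r|v)=\frac{\hG(rq^k/v)}{\hG(r/v)}\,\mathcal N(rq^k)\,S(u,w;rq^k|v).
\end{equation}

Fix $r$ and $[v]$, and let $v$ vary. The numbers $\sigma_a=\theta_v(r_a)$, taken up to a common factor, then fill an open set. Both series in (\ref{period}) are absolutely convergent Laurent series in $\sigma$. The degree of a term in $\sigma_a$ is the number of points of $J$ on the spiral $r_aq^{\mathbb Z}$ minus the number of points of $I$ on it. By (\ref{Gshift}), the ratio of the functions $\hG$ in (\ref{period}) is a constant multiple of $\prod_a\sigma_a^{-k_a}$.

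Comparing the terms of degree $-k$, we see that this part of $\mathcal N(r)S(u,w;r|v)$ equals $\hG(rq^k/v)\mathcal Z(rq^k;1/t)/\hG(r/v)$. We sum over $k$ and use (\ref{swap}) once more:
$$
\mathcal N(v)\,S(u,w;v|r)=\sum_{\tilde r\in\mathcal R(d)}\hG(\tilde r/v)\,\mathcal Z(\tilde r;1/t).
$$
The left-hand side is a convergent Laurent series in $d$ with constant term $\mathcal Z(v;t)$. This proves (\ref{wall}).
\end{proof}

\begin{remark}\label{confluent}
The series $S$ remains holomorphic when some entries of $u$ and $w$ tend to zero (see the Appendix). Therefore (\ref{swap}) and (\ref{wall}) hold with any number of masses between $0$ and $2N$. The case $N=2$, $u=w=0$ belongs to $q$-Painlev\'e III$_3$, where connection formulae of this kind were found in \cite{Gav}.
\end{remark}

\section{Hamiltonian Meaning of the Connection Constant}

For the differential Painlev\'e equations, the connection constant is essentially the generating function of the canonical transformation between two sets of asymptotic data \cite{ILTy,ILT,IP}. Formula (\ref{answer}) shows what becomes of this principle for $q$-difference equations.

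Keep $u,w,x,y$ and $[v]$ fixed. As coordinates on the monodromy data we take $v_a$ and $p_a=\theta_r(v_a)$ before the exchange, and $v_a'$ and $p_a'=\theta_s(v'_a)$ after it. The $p_a$ and the $p_a'$ are each defined up to a common factor. The elliptic dilogarithm
$$
\Lambda(z)=\sum_{k\ge0}{\rm Li}_2(zq^k)-\sum_{k\ge1}{\rm Li}_2(q^k/z)
$$
satisfies $z\,\partial_z\Lambda=-\ln\theta(z)$ and $q\,\partial_q\Lambda=-\ln\hG(z)$. Put, locally,
$$
\mathcal W=\sum_{a,b}\Bigl(\Lambda(r_a/v_b)+\Lambda(r_a/v'_b)-\Lambda(r_a/u_b)-\Lambda(r_a/w_b)\Bigr).
$$
By (\ref{three}), $r_a\partial_{r_a}\mathcal W=\ln\beta$ modulo $2\pi i$ for every $a$. After adding suitable integer multiples of $2\pi i\ln r_a$, the function $\mathcal W$ is therefore stationary in $r$ at fixed $[r]$. Using (\ref{three}) at the points $v'_a$, we obtain, for suitable branches,
$$
{\rm d}\mathcal W=\sum_a\ln p_a\,{\rm d}\ln v_a-\sum_a\ln p_a'\,{\rm d}\ln v_a'+\sum_a\ln\bigl(\theta_u\theta_w\bigr)(v_a')\,{\rm d}\ln v_a' .
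$$
The last sum is an exact form in $v'$ alone. Hence the exchange preserves $\sum_a{\rm d}\ln p_a\wedge{\rm d}\ln v_a$, and $\mathcal W$ is its generating function up to a function of $v'$. At the same time,
$$
\frac{\hG(r/v)\,\hG(r/v')}{\hG(r/u)\,\hG(r/w)}=\exp\Bigl(-q\,\frac{\partial\mathcal W}{\partial q}\Bigr).
$$
Thus the nontrivial part of $\ln\Upsilon$ is minus the derivative of the generating function with respect to $\ln q$.

\section{Appendix. Proof of Estimates (\ref{est}) and (\ref{est2})}

For $0\le l<n\le\infty$ we have
\begin{equation}\label{poch}
(zq^{-l})_n=(-z)^l\,q^{-l(l+1)/2}\,(q/z)_l\,(z)_{n-l}.
\end{equation}
If $z\notin q^{\mathbb Z}$, the last two factors are bounded above and away from zero, uniformly in $l$ and $n$. The same is true for $z=1$ once the vanishing factor $1-z$ is deleted. Each of our functions has equally many such products in its numerator and its denominator, so the powers $q^{-l(l+1)/2}$ cancel. Below, $\asymp$ denotes two-sided bounds which are uniform in $n,l,p$.

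\begin{itemize}
\item Let $h=v_aq^l\in\la v\ra_n$. Then $|\varphi(h)|\asymp1$, and the vanishing factor $1-h/\zeta$ has derivative $1/h$ at $\zeta=h$. Hence (\ref{poch}) gives
$$
|F_n'(h)|\asymp|q|^{-l}\Bigl|\frac{[r][v]}{[u][w]}\Bigr|^l=|qt'|^{-l},\qquad \bigl|\Res_hR_n\bigr|\asymp\Bigl|\frac{q[u]}{[v]}\Bigr|^l,
$$
and similarly for $\tilde R_n$.
\item Let $\eta=v_bq^{-p}\in\la v\ra_-$. The products $(u/\eta)_n$, $(w/\eta)_n$, $(v/\eta)_n$ and $(r/\eta)_n$ are all $\asymp1$. Applying (\ref{poch}) to $\varphi$, we get
$$
|R_n(\eta)|\asymp|\tilde R_n(\eta)|\asymp1,\qquad \bigl|\Res_\eta F_n\bigr|\asymp|\eta|\,|t|^p .
$$
The same calculation gives the bound on $f_n$ on large circles used in Lemma \ref{l3}.
\item The ratio $h/\eta$ never equals $1$, and it tends to zero as $l+p\to\infty$. Hence $|\eta-h|\asymp|\eta|\asymp|q|^{-p}$.
\end{itemize}

These relations imply (\ref{est}) and (\ref{est2}). Finally, for every $\varepsilon>0$,
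$$
|(zq^{-l})_\infty|\le K_\varepsilon(|z|+\varepsilon)^l|q|^{-l(l+1)/2}
$$
locally uniformly in $z\in\mathbb C$. So the first bound in (\ref{est}) holds for $n=\infty$, with an arbitrarily small increase of $|t'|$, near points where some $u_a$ or $w_a$ vanish. The other two bounds are unaffected. This justifies Remark \ref{confluent}.

\end{document}
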